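\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LO}{\operatorname{LO}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\sh}{\operatorname{sh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity and flexibility of braid group actions]{Rigidity and flexibility of braid group actions on $\mathbb{R}$ and $S^1$}
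\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action of the braid group $B_n$ on $\RR$ without a global fixed point assigns a translation number to each braid. Ba, Clay and Ghaswala showed that these numbers are the fractional Dehn twist coefficients whenever the full twist on $n-1$ strands has translation number zero. For $n\geq4$ we treat all actions, with no hypothesis on this twist. We list the values that its translation number can take, which are all rational, and we decide for each value whether it determines the translation number of every braid. One infinite family of values does. The remaining non-degenerate values come from hyperbolic orbifolds, and each is shared by a continuum of semiconjugacy classes. We also classify the faithful actions on $S^1$ of $B_n$ modulo its centre in which this twist has rotation number zero.
\end{abstract}

\maketitle

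\section{Introduction}

We write $\Sigma_{g,n}^b$ for a surface of genus $g$ with $n$ marked points and $b$ boundary components, so that the braid group $B_n$ is the mapping class group $\Mod(\Sigma_{0,n}^1)$. Mann and Wolff \cite{MW} proved that for $g\geq2$, an action of $\Mod(\Sigma_{g,1}^0)$ on $S^1$ either factors through a finite cyclic group or is semiconjugate, up to orientation, to the standard action. Clay and Ghaswala \cite{CG} deduced that every left ordering of $\Mod(\Sigma_{g,0}^1)$ computes the fractional Dehn twist coefficient when $g\geq2$, and they observed that this fails for braid groups.

To describe what is known for braid groups we need some notation. Let $\LO(B_n)$ be the set of positive cones of left orderings of $B_n$. The central full twist $\Delta_n^2$ is cofinal in every left ordering. Each $P\in\LO(B_n)$ containing $\Delta_n^2$ therefore assigns to a braid $\beta$ a translation number $\tau_\beta(P)$, normalised so that $\tau_{\Delta_n^2}(P)=1$. For the Dehornoy ordering $P_D$, the number $c_n(\beta)=\tau_\beta(P_D)$ is the fractional Dehn twist coefficient \cite{Mal}. Ba, Clay and Ghaswala \cite[Theorem 1.1]{BCG} proved that if the full twist $\Delta_{n-1}^2\in B_{n-1}\subset B_n$ is not cofinal, or equivalently if $\tau_{\Delta_{n-1}^2}(P)=0$, then $\tau_\beta(P)=c_n(\beta)$ for all $\beta\in B_n$. For arbitrary orderings they obtained the bound $-1<\tau_{\Delta_{n-1}^2}(P)<1$ \cite[Section 6]{BCG}.

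In this paper we deal with all left orderings of $B_n$ for $n\geq4$. Let $e:B_n\to\ZZ$ be the exponent sum, and set
\[ d_k=1+kn(n-1)\qquad(k\in\ZZ). \]
Call a pair $(k,m)$ \emph{admissible} if $k\in\ZZ$, $m\in\{2,3,\dots,\infty\}$ and $(n,m)\neq(4,2)$. We use the convention $1/\infty=0$.

\begin{theorem}\label{thm:types}
Let $n\geq4$, and let $P\in\LO(B_n)$ contain $\Delta_n^2$. Exactly one of the following holds.
\begin{enumerate}
\item $\tau_{\Delta_{n-1}^2}(P)=(n-2)/n$. If $n\geq5$, then $\tau_\beta(P)=e(\beta)/(n(n-1))$ for all $\beta\in B_n$. If $n=4$, the translation numbers of $P$ are those of an action that factors through the surjection $B_4\to B_3$.
\item There is a unique admissible pair $(k,m)$, the \emph{type} of $P$, such that
\[ \tau_\beta(P)=\frac{k\,e(\beta)+c_{n-1}(\beta)/m}{d_k}\qquad\text{for all }\beta\in B_{n-1}. \]
\end{enumerate}
The first case occurs, and so does every admissible type.
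\end{theorem}

The restriction on $n$ is needed, since for $n=3$ the translation number of $\Delta_2^2$ takes a whole interval of values (Remark \ref{rem:three}).

The type $(0,m)$ is realised by the action of $B_n$ on the circle at infinity of a hyperbolic sphere with $n$ cone points of order $m$, or with $n$ cusps if $m=\infty$. The other types are realised by twisting these actions by the exponent sum. In view of \cite{MW} and \cite{BCG}, one might expect these examples to be the only ones in case (2). This is true when $m=\infty$, and it is false for every finite $m$.

\begin{theorem}\label{thm:dichotomy}
Let $n\geq4$ and let $(k,m)$ be admissible.
\begin{enumerate}
\item If $m=\infty$, then every $P$ of type $(k,m)$ satisfies
\[ \tau_\beta(P)=\frac{k\,e(\beta)+c_n(\beta)}{d_k}\qquad\text{for all }\beta\in B_n. \]
The actions of this type on $\RR$ form a single semiconjugacy class.
\item If $m<\infty$, there is a braid $\beta\in B_n$ whose translation number takes every value in an interval of length $1/|d_k|$ as $P$ ranges over the orderings of type $(k,m)$. The actions of this type on $\RR$ form a continuum of semiconjugacy classes.
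\end{enumerate}
\end{theorem}

The theorem of Ba, Clay and Ghaswala is the case $(k,m)=(0,\infty)$. We can now say exactly how much the single braid $\Delta_{n-1}^2$ detects.

\begin{corollary}\label{cor:test}
Let $n\geq4$. The values of $\tau_{\Delta_{n-1}^2}(P)$ are $(n-2)/n$ and the numbers
\[ v(k,m)=\frac{k(n-1)(n-2)+1/m}{d_k},\qquad(k,m)\text{ admissible}. \]
The least is $0$ and the greatest is $(n-1)(n-2)/(n^2-n-1)$. A value determines $\tau_\beta(P)$ for every $\beta\in B_n$ if and only if it is $v(k,\infty)$ for some $k$, or it is $(n-2)/n$ and $n\geq5$.
\end{corollary}

In particular, every positive value $v(0,m)=1/m$ is flexible, so the hypothesis of \cite[Theorem 1.1]{BCG} cannot be weakened to ask only that $\tau_{\Delta_{n-1}^2}(P)$ be small.

Our results also apply to actions on the circle. Set $G_n=B_n/\langle\Delta_n^2\rangle$. The image of $\Delta_{n-1}^2$ in $G_n$ is the Dehn twist $T_\alpha$ about a curve $\alpha$ enclosing $n-1$ marked points. When $r\geq1$ is coprime to $n(n-1)$, the standard action of $G_n$ on $S^1$ lifts to an action $\theta_r$ on the $r$-fold cover.

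\begin{theorem}\label{thm:circle}
Let $n\geq4$. Up to semiconjugacy and reversal of orientation, the faithful actions of $G_n$ on $S^1$ with $\rot(T_\alpha)=0$ are exactly the actions $\theta_r$ with $r$ an odd divisor of $n-2$. Different values of $r$ give different classes.
\end{theorem}

This corrects Theorem 1.3 of the arXiv version of \cite{BCG}, which asserts that there is only one such class. For $n\geq4$ that assertion holds precisely when $n-2$ is a power of $2$; see Remark \ref{rem:counter}.

Several of our ingredients are classical. The boundary actions go back to Nielsen; see \cite{SW} for their use in ordering braids and \cite{FMo} for orbifolds. Lifts to finite covers have been used to produce orderings in \cite{MR,Mat}. Proposition \ref{prop:criterion} extends the uniqueness of the relative Dehornoy ordering that underlies \cite{BCG}, although we deduce it directly from Dehornoy's theorem rather than from the space of orderings. The deformation in Theorem \ref{thm:dichotomy}(2) resembles bending along a family of walls. The properness statement that it requires is in the spirit of the WPD condition of Bestvina and Fujiwara \cite{BF}, and rests on the sparseness of simple geodesics, as in Birman and Series \cite{BS}.

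We do not parametrise the semiconjugacy classes within a type with $m<\infty$. The first thing one would like to know about them is the following.

\begin{question}
For $m<\infty$, is every action of type $(k,m)$ joined to the twisted orbifold action by a path of actions, up to reversal of orientation?
\end{question}

\subsection{Organisation of the paper.} Section \ref{sec:background} recalls facts about braids and translation numbers, and introduces the boundary actions. Section \ref{sec:standard} gives a criterion for an action to be a twist of the standard one. In Section \ref{sec:type} we define the type of an action and prove Theorems \ref{thm:types} and \ref{thm:dichotomy}(1). In Section \ref{sec:deform} we deform the orbifold actions, proving Theorem \ref{thm:dichotomy}(2) and Corollary \ref{cor:test}. Section \ref{sec:circle} concerns actions on $S^1$.

\section{Background}\label{sec:background}

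\subsection{Braids}

For $r\leq n$ we regard $B_r$ as the subgroup $\langle\sigma_1,\dots,\sigma_{r-1}\rangle$ of $B_n$, and write $B_r'=B_r\cap\ker e$. Set $z_r=\Delta_r^2$ and $\delta_r=\sigma_1\cdots\sigma_{r-1}$, and abbreviate $z=z_n$ and $\delta=\delta_n$. We have $e(z_r)=r(r-1)$ and
\[ \delta_r^r=(\delta_r\sigma_1)^{r-1}=z_r,\qquad z_r=z_{r-1}\,\sigma_{r-1}\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_{r-1}, \]
and $\delta\sigma_i\delta^{-1}=\sigma_{i+1}$ for $i\leq n-2$. The second identity, for $r=n$ and $r=n-1$, gives a form of the lantern relation:
\begin{equation}\label{eq:lantern}
(z_{n-1}\sigma_{n-1})^2=z\,z_{n-2}.
\end{equation}

A braid is \emph{$i$-positive} if it is represented by a word in $\sigma_1^{\pm1},\dots,\sigma_{i-1}^{\pm1},\sigma_i$ in which $\sigma_i$ occurs. It is \emph{$i$-negative} if its inverse is $i$-positive.

\begin{theorem}[\cite{Deh}, see also \cite{DDRW}]\label{thm:dehornoy}
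The braids that are $i$-positive for some $i$ form the positive cone $P_D$ of a left ordering. In particular, every element of $B_r\setminus B_{r-1}$ is $(r-1)$-positive or $(r-1)$-negative.
\end{theorem}

For $n\geq4$ let $R_n\subset B_n'$ be the normal closure of $\sigma_1\sigma_3^{-1}$. Then $B_4/R_4\cong B_3$. For $n\geq5$ we have $R_n=B_n'$: modulo $R_n$ the generators $\sigma_3$ and $\sigma_4$ both commute and satisfy the braid relation, so they are equal. In both cases
\begin{equation}\label{eq:R}
z_{n-1}\delta^{-(n-2)}\in R_n.
\end{equation}
Indeed this braid has exponent sum zero, and when $n=4$ the image of $\delta$ in $B_3$ is $\Delta_3$.

\subsection{Actions, orderings and translation numbers}

All actions are by orientation-preserving homeomorphisms, and we often omit the name of the action from the notation. We write $\sh(a)$ for the translation $x\mapsto x+a$, and $\supp f$ for the open set of points moved by $f$. We will use repeatedly that a homeomorphism of $\RR$ fixes every point fixed by one of its nonzero powers.

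Suppose that $\rho$ is an action of $B_n$ on $\RR$ without a global fixed point. A point fixed by $z$ would be fixed by its roots $\delta$ and $\delta\sigma_1$, which generate $B_n$. So $z$ and $\delta$ have no fixed points. After conjugating by a homeomorphism, which may reverse orientation, we can assume that $\delta=\sh(1/n)$ and hence $z=\sh(1)$. We then call $\rho$ \emph{normalised}. In such a coordinate the translation number
\[ \tau_f=\tau_f(\rho)=\lim_{j\to\infty}f^j(0)/j \]
is defined for every $f$ commuting with $z$, and it does not depend on the choice of coordinate. It is invariant under conjugation, additive on commuting elements, continuous in $f$, and zero exactly when $f$ has a fixed point. It is a homomorphism on any group that preserves a probability measure on $\RR/\ZZ$. See \cite{Gh} for these facts.

Two actions on $\RR$ without global fixed points are \emph{semiconjugate} if there is an equivariant monotone map from one to the other. We allow this map to be nonincreasing. Semiconjugate actions of $B_n$ have the same translation numbers.

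The dynamic realisation of $P\in\LO(B_n)$ has no global fixed point, and if $z\in P$ its translation numbers are the numbers $\tau_\beta(P)$ \cite[Section 2]{BCG}. Conversely, if $z$ acts as $\sh(1)$, then
\begin{equation}\label{eq:cone}
P=\{\beta\mid\beta(0)>0\}\cup\{\beta\in P_D\mid\beta(0)=0\}
\end{equation}
is a positive cone containing $z$ with the same translation numbers as the action. It therefore suffices to study actions.

\begin{definition}
For $n\geq4$, an action of $B_n$ on $\RR$ is \emph{degenerate} if $R_n$ has a global fixed point.
\end{definition}

\begin{lemma}\label{lem:degenerate}
A degenerate action of $B_n$ without a global fixed point is semiconjugate to an action that factors through $B_n/R_n$. It has $\tau_{z_{n-1}}=(n-2)/n$. If $n\geq5$, then $\tau_\beta=e(\beta)/(n(n-1))$ for all $\beta$.
\end{lemma}

\begin{proof}
The set $X=\Fix(R_n)$ is closed, invariant and unbounded in both directions. Extend the action of $B_n/R_n$ on $X$ affinely over the complementary intervals. The map $x\mapsto\max(X\cap(-\infty,x])$ is then a semiconjugacy. The remaining claims follow from \eqref{eq:R} and from $R_n=B_n'$.
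\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $B_n$ acts on $\RR/\ZZ$. There are lifts of $\sigma_1,\dots,\sigma_{n-1}$ to $\RR$ with equal translation numbers, and any such lifts define an action of $B_n$ on $\RR$.
\end{lemma}

\begin{proof}
Such lifts exist because the generators are conjugate. Each Artin relation can be written as $w\sigma_iw^{-1}=\sigma_j$. For the lifts it holds up to an integer translation, and this integer is zero by comparison of translation numbers.
\end{proof}

\subsection{Boundary actions}\label{sec:boundary}

Suppose that $n\geq4$ and $(0,m)$ is admissible, or that $n=3$ and $m=\infty$. There is a regular $n$-gon $\Pi\subset\HH^2$ with angles $\pi/m$, which is ideal if $m=\infty$. Let $o$ be its centre and $q_1,\dots,q_n$ its vertices. The orientation-preserving subgroup of its reflection group is a lattice
\[ \Gamma=\langle\gamma_1,\dots,\gamma_n\mid\gamma_1^m=\dots=\gamma_n^m=\gamma_1\cdots\gamma_n=1\rangle. \]
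Here the $\gamma_i$ are the rotations through $2\pi/m$ about the points $q_i$, all in the same sense. If $m=\infty$ they are parabolic, and the relations $\gamma_i^m=1$ are omitted.

The quotient $O=\HH^2/\Gamma$ is a sphere with $n$ cone points or cusps. Let $*\in O$ be the image of $o$. The complement of a small disc about $*$ is a copy of $\Sigma_{0,n}^1$, so each $\beta\in B_n$ is represented by a homeomorphism of $O$ fixing $*$. The lift $\tilde\beta$ that fixes $o$ normalises $\Gamma$, and induces a homeomorphism $\bar\beta$ of $S^1=\partial\HH^2$ (see \cite[Chapter 8]{FM} and \cite{FMo}). With the standard identifications, conjugation by $\bar\sigma_i$ is the Artin automorphism
\[ \gamma_i\mapsto\gamma_i\gamma_{i+1}\gamma_i^{-1},\qquad\gamma_{i+1}\mapsto\gamma_i,\qquad\gamma_j\mapsto\gamma_j\quad(j\neq i,i+1). \]
Fixed points of hyperbolic elements are dense, so $\bar\beta$ is determined by the automorphism of $\Gamma$ that it induces. Hence $\bar z=\mathrm{id}$ and $\bar z_{n-1}=\gamma_n^{-1}$. It follows that $\bar B=\{\bar\beta\mid\beta\in B_n\}$ contains $\Gamma$ as a normal subgroup.

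The map $\bar\sigma_1$ commutes with $\gamma_1\gamma_2$, which is hyperbolic or parabolic, so it has a fixed point. By Lemma \ref{lem:lift}, the lifts of the $\bar\sigma_i$ that have fixed points define an action $\rho_m$ of $B_n$ on $\RR$ commuting with $\sh(1)$. We orient the circle so that $\rho_m(z)=\sh(j)$ with $j\geq0$; we will see that $j=1$. The \emph{twists} of $\rho_m$ are the actions
\[ \rho_{k,m}(\beta)(x)=\rho_m(\beta)(x)+k\,e(\beta). \]
We write $D_n$ for the \emph{standard action} $\rho_\infty$, in a coordinate where $0$ lies over $q_n$.

\section{Recognising twists of the standard action}\label{sec:standard}

In this section $r\geq3$ and $D=D_r$. We first record some properties of $D$.

\begin{proposition}\label{prop:D}
The standard action has the following properties.
\begin{enumerate}
\item The group $D(B_{r-1})$ fixes every integer, and $\Fix D(z_{r-1})=\ZZ$.
\item $D(z_r)=\sh(1)$ and $D(\sigma_{r-1})(0)>0$.
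\item The group $D(B_r')$ acts minimally on $\RR$, and every nondecreasing map $\RR\to\RR$ that commutes with it is an integer translation.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i\leq r-2$ the map $\bar\sigma_i$ commutes with $\gamma_r$, so it fixes $q_r$. Since $\bar z_{r-1}=\gamma_r^{-1}$ is parabolic, (1) follows.

We have $D(z_r)=\sh(j)$, and $j>0$ because there is no global fixed point. Write $z_r=z_{r-1}\sigma_{r-1}\beta\sigma_{r-1}$ with $\beta\in B_{r-1}$. The map $D(\sigma_{r-1})$ moves each point by less than $1$, so (1) gives $j<2$. If $D(\sigma_{r-1})(0)\leq0$, the same factorisation gives $j\leq0$. This proves (2).

For (3), set $p=z_{r-1}$ and $p'=\delta_rp\delta_r^{-1}$. The maps $D(p)$ and $D(p')$ are lifts of parabolics. They have disjoint nonempty fixed sets, and they move all other points in the same direction. So $D(p')-D(p)$ takes both signs. Thus $g=p^{-1}p'\in B_r'$ acts as a lift of a hyperbolic element, and this lift has fixed points.

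All conjugates of $g$ lie in $B_r'$. Since $\Gamma\subset\bar B$, every arc of $S^1$ contains both fixed points of some conjugate. Given an open interval $U$ in $(x-1,x)$ or in $(x,x+1)$, a power of a suitable conjugate therefore moves $x$ into $U$. Hence all orbits of $B_r'$ are dense.

Let $\chi$ be nondecreasing and commute with $D(B_r')$. By minimality $\chi$ has no jumps and no intervals of constancy, so it is a homeomorphism. It preserves the set of attracting fixed points of each conjugate of $g$, which is a coset of $\ZZ$. So $\chi(x)-x\in\ZZ$ on a dense set, and $\chi$ is an integer translation.
\end{proof}

By (1) and (2), the cone \eqref{eq:cone} associated with $D$ is $P_D$. So $\tau_\beta(D_r)=c_r(\beta)$.

\begin{proposition}\label{prop:criterion}
Suppose that $B_r$ acts on $\RR$ and that $B_r'$ has no global fixed point. Suppose that $(y_j)_{j\in\ZZ}$ is a sequence of points, not necessarily distinct, such that:
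\begin{enumerate}
\item $\sigma_iy_j=y_{j+1}$ for all $j$ and all $i\leq r-2$, and
\item either $\sigma_{r-1}y_j>y_{j+1}$ for all $j$, or $\sigma_{r-1}y_j<y_{j+1}$ for all $j$.
\end{enumerate}
Then there are an integer $\kappa$ and a continuous monotone surjection $\psi:\RR\to\RR$ with
\[ \psi(\beta x)=D(\beta)\psi(x)+\kappa\,e(\beta)\qquad(\beta\in B_r,\ x\in\RR). \]
Moreover, for every orientation-preserving homeomorphism $f$ commuting with $B_r$, the function $\psi\circ f-\psi$ is an integer constant.
\end{proposition}

\begin{proof}
Reversing the orientation of the line if necessary, assume that $\sigma_{r-1}y_j>y_{j+1}$. Induction on word length shows that $\beta y_j=y_{j+e(\beta)}$ if $\beta\in B_{r-1}$, and that $\beta y_j>y_{j+e(\beta)}$ if $\beta$ is $(r-1)$-positive. By Theorem \ref{thm:dehornoy} and Proposition \ref{prop:D}, the numbers $\beta y_0-y_0$ and $D(\beta)(0)$ have the same sign for every $\beta\in B_r'$. So $\beta y_0\mapsto D(\beta)(0)$ is an equivariant order isomorphism between two $B_r'$-orbits. The first orbit is unbounded in both directions and the second is dense. The isomorphism therefore extends to a $B_r'$-equivariant nondecreasing map $\psi$, which is continuous and surjective.

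Let $\psi'$ be another $B_r'$-equivariant nondecreasing map to $D$. By Proposition \ref{prop:D}(3), the maps $y\mapsto\psi'(\min\psi^{-1}(y))$ and $y\mapsto\psi'(\max\psi^{-1}(y))$ are integer translations. They agree off a countable set, so they are equal. Hence $\psi'-\psi$ is an integer constant.

Taking $\psi'=\psi\circ f$ gives the last claim. Taking $\psi'=D(\beta)^{-1}\circ\psi\circ\beta$ gives $\psi\circ\beta=D(\beta)\circ\psi+\lambda(\beta)$ with $\lambda(\beta)\in\ZZ$. The map $\lambda:B_r\to\ZZ$ is a homomorphism, so it is a multiple of $e$.
\end{proof}

\section{The type of an action}\label{sec:type}

From now on $n\geq4$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:structure}
Let $\rho$ be a non-degenerate action of $B_n$ on $\RR$, and let $C$ be its centraliser in $\mathrm{Homeo}_+(\RR)$. There is a unique admissible pair $(k,m)$, the \emph{type} of $\rho$, such that
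\[ \tau_\beta(\rho)=\frac{k\,e(\beta)+c_{n-1}(\beta)/m}{d_k}\qquad\text{for all }\beta\in B_{n-1}. \]
For every $f\in C$ we have $d_k\tau_f\in\ZZ$. If $m=\infty$, there is a semiconjugacy $\psi$ from $\rho$ to $\rho_{k,\infty}$ with $\psi\circ f=\psi+d_k\tau_f$ for all $f\in C$.
\end{theorem}

Uniqueness is clear, since $\tau_{\sigma_1}=k/d_k$ determines $k$, and $\tau_{z_{n-1}}$ then determines $m$. In the next two subsections $\rho$ is a normalised non-degenerate action.

\subsection{Restricting to $B_{n-1}$}

When $\tau_{\sigma_1}=p/q$ with $p,q\in\ZZ$ and $q>0$, we write $u_i=\sigma_i^qz^{-p}$. Each $u_i$ has fixed points and commutes with $\sh(1)$. So if $\supp u_i$ is nonempty, it has a longest component. The reason for normalising $\delta$ to be a translation is that the sets $\supp u_i$ are then translates of each other.

\begin{lemma}\label{lem:longest}
Suppose that $\tau_{\sigma_1}$ is rational. For each $i$ there is a point $x\in\Fix u_i$ such that $\sigma_jx=\sigma_ix$ whenever $|i-j|\geq2$. If $\supp u_i\neq\emptyset$, either endpoint of any longest component of $\supp u_i$ is such a point.
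\end{lemma}

\begin{proof}
If $\supp u_i$ is empty, let $x$ be any point. Otherwise let $x$ be an endpoint of a longest component $J$. Let $|i-j|\geq2$, and suppose that $x$ lies in a component $J'$ of $\supp u_j$. Since $u_i$ commutes with $u_j$ and fixes $x$, it preserves $J'$. So the endpoints of $J'$ are fixed by $u_i$ and do not lie in $J$. Hence $J'$ contains $J\cup\{x\}$ and is longer than $J$, which is impossible. Thus $u_j$ fixes $x$. Then $(\sigma_i^{-1}\sigma_j)^q=u_i^{-1}u_j$ fixes $x$, and so does $\sigma_i^{-1}\sigma_j$.
\end{proof}

\begin{proposition}\label{prop:restrict}
The number $\tau_{\sigma_1}$ is rational. Either $B_{n-1}'$ has a global fixed point, or the action of $B_{n-1}$ satisfies the hypotheses of Proposition \ref{prop:criterion}.
\end{proposition}

\begin{proof}[Proof for $n\geq5$]
Suppose that $\tau_{\sigma_1}$ is irrational. Then each $\sigma_i$ preserves a unique probability measure on $\RR/\ZZ$, and commuting generators preserve the same one. Since $n\geq5$, any two generators are joined by a chain in which consecutive generators commute. So $B_n$ preserves a probability measure, and $\tau$ is a homomorphism. This gives $\tau_{\sigma_1}=1/(n(n-1))$, a contradiction.

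Let $x$ be given by Lemma \ref{lem:longest} with $i=n-1$, and set $y_j=\sigma_{n-1}^jx$. Then $\sigma_iy_j=y_{j+1}$ for $i\leq n-3$, and in particular $y_j=\sigma_1^jx$. Since $\sigma_{n-2}$ commutes with $\sigma_1$, the sign of
\[ \sigma_{n-2}y_j-y_{j+1}=\sigma_1^j(\sigma_{n-2}x)-\sigma_1^j(\sigma_1x) \]
does not depend on $j$. If it is zero then $B_{n-1}'$ fixes $x$. Otherwise $(y_j)$ satisfies conditions (1) and (2) of Proposition \ref{prop:criterion}.
\end{proof}

For $n=4$ there are too few commuting generators, and we use instead the familiar free normal subgroup of $B_4$ (see, for example, \cite{KR}). Set $a=\sigma_1\sigma_3^{-1}$ and $b=\delta a\delta^{-1}$. Then $a$ commutes with $\sigma_1$, and $b$ commutes with $\sigma_2$. The braid relations give
\begin{equation}\label{eq:ab}
\delta b\delta^{-1}=a^{-1},\qquad\sigma_1^{-1}b\sigma_1=\sigma_2a\sigma_2^{-1}=ba.
\end{equation}
Thus $\langle a,b\rangle$ is normal, and it equals $R_4$.

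\begin{proof}[Proof for $n=4$]
Since $\rho$ is non-degenerate, the vector $V(x)=(ax-x,\,bx-x)$ never vanishes. Let $\Theta:\RR\to\RR$ be a continuous choice of its argument. Then $\Theta(x+1)=\Theta(x)+2\pi w$ for some $w\in\ZZ$.

By \eqref{eq:ab}, the coordinates of $V(\delta x)$ have the same signs as those of $(b^{-1}x-x,\,ax-x)$, and hence as those of the rotation of $V(x)$ through $\pi/2$. By continuity there is an integer $j$ with $\Theta(\delta x)-\Theta(x)\in2\pi j+(0,\pi)$ for all $x$. As $\delta^4=\sh(1)$, we get $w=4j+1\neq0$. The level sets of $\Theta$ are therefore compact and nonempty. Set $E_j=\Theta^{-1}(\pi/2+2\pi j)$. The union of the $E_j$ is the set where $ax=x$ and $bx>x$.

The coordinates of $V(\sigma_1x)$ have the signs of $(ax-x,\,bax-x)$. So the first coordinates of $V(x)$ and $V(\sigma_1x)$ have the same sign, and when these vanish the second coordinates have the same sign. In particular the two vectors never point in opposite directions. Hence there is an integer $k_1$ such that $\Theta\circ\sigma_1-\Theta$ takes values in $2\pi k_1+(-\pi,\pi)$. It follows that $\sigma_1E_j=E_{j+k_1}$. Thus $\tau_{\sigma_1}=k_1/w$ is rational.

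Similarly, the coordinates of $V(\sigma_2x)$ have the signs of $(b^{-1}ax-x,\,bx-x)$. The same argument, with the two coordinates exchanged, shows that $\Theta\circ\sigma_2-\Theta$ takes values in $2\pi k_2+(-\pi,\pi)$, where $\tau_{\sigma_2}=k_2/w$. Since $\sigma_1$ and $\sigma_2$ are conjugate, $k_2=k_1$. For $x\in E_j$ the signs of $V(\sigma_2x)$ are $(-,+)$, so
\[ \Theta(\sigma_2x)>\pi/2+2\pi(j+k_1). \]
If $w>0$, set $y_j=\min E_{jk_1}$. Then $\sigma_1y_j=y_{j+1}$. Since $\Theta\leq\pi/2+2\pi(j+1)k_1$ on $(-\infty,y_{j+1}]$, we have $\sigma_2y_j>y_{j+1}$ for all $j$. If $w<0$, then $y_j=\max E_{jk_1}$ gives $\sigma_1y_j=y_{j+1}$ and $\sigma_2y_j<y_{j+1}$ in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

Suppose first that $B_{n-1}'$ fixes a point $x$, and set $y_j=\sigma_1^jx$. Then $\sigma_iy_j=y_{j+1}$ for $i\leq n-2$. As $\sigma_{n-1}$ commutes with $\sigma_1$, the sign of $\sigma_{n-1}y_j-y_{j+1}$ does not depend on $j$. It is not zero, since otherwise $B_n'$ would fix $x$. Proposition \ref{prop:criterion} with $r=n$ now gives a semiconjugacy $\psi$ to some $\rho_{k,\infty}$, and $\psi\circ f-\psi$ is an integer constant for each $f\in C$. This integer is $d_k\tau_f$, because $\rho_{k,\infty}(z)=\sh(d_k)$. Since $c_n$ vanishes on $B_{n-1}$, the theorem holds with $m=\infty$.

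For the rest of this subsection, suppose that $B_{n-1}'$ has no global fixed point, and write $D=D_{n-1}$. By Propositions \ref{prop:restrict} and \ref{prop:criterion}, there are a continuous monotone surjection $\psi$ and integers $\kappa$, $l$ and $\lambda(f)$ with
\begin{equation}\label{eq:psi}
\psi\circ\beta=D(\beta)\circ\psi+\kappa\,e(\beta),\qquad\psi\circ z=\psi+l,\qquad\psi\circ f=\psi+\lambda(f)
\end{equation}
for $\beta\in B_{n-1}$ and $f\in C$. We have $l\neq0$ because $z$ has no fixed point. We may assume that $\psi$ is nondecreasing, since reflecting the line changes neither lengths nor translation numbers. From \eqref{eq:psi},
\begin{equation}\label{eq:tau}
\tau_\beta=\frac{c_{n-1}(\beta)+\kappa\,e(\beta)}{l}\quad(\beta\in B_{n-1}),\qquad\tau_f=\frac{\lambda(f)}{l}\quad(f\in C).
\end{equation}
Define
\[ m=l-\kappa n(n-1), \]
and let $A\subset\ZZ$ be the subgroup generated by $\kappa$, $l$ and all the $\lambda(f)$. Note that $m\in A$. We will show that $m\geq2$, that $m\geq3$ if $n=4$, and that $A=m\ZZ$. Then $\kappa=km$ and $l=md_k$ for some $k\in\ZZ$, and the theorem follows from \eqref{eq:tau}.

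Let $K_j=\psi^{-1}((j-1,j))$. Since $p/q=\tau_{\sigma_1}=\kappa/l$, the braid $\zeta=z_{n-2}^qz^{-p(n-2)(n-3)}$ satisfies $\psi\circ\zeta=D(z_{n-2})^q\circ\psi$. By Proposition \ref{prop:D}(1), each $K_j$ is a component of $\supp\zeta$. The braid
\[ s=\sigma_{n-1}\sigma_1^{-1} \]
commutes with $\zeta$, so it permutes the components of $\supp\zeta$.

\begin{lemma}\label{lem:fixed}
The braid $s$ preserves some $K_j$. If $n\geq5$, then $s$ fixes a point $\xi$ of some $K_j$ such that $D(\sigma_1)$ fixes $\psi(\xi)$.
\end{lemma}

\begin{proof}
Suppose that $n\geq5$, and let $\xi$ be given by Lemma \ref{lem:longest} with $i=1$. Then $s$ fixes $\xi$. Since $u_1$ fixes $\xi$ and $\psi\circ u_1=D(\sigma_1)^q\circ\psi$, the map $D(\sigma_1)$ fixes $\psi(\xi)$. Since $n-2\geq3$, we also have $\sigma_{n-2}\xi=\sigma_1\xi$, so $D(\sigma_{n-2})$ fixes $\psi(\xi)$. By Proposition \ref{prop:D}(2), $\psi(\xi)\notin\ZZ$. Thus $\xi$ lies in some $K_j$, and $sK_j=K_j$.

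If $n=4$, then $\zeta=u_1^2$. Let $J$ be a longest component of $\supp u_1$. By Lemma \ref{lem:longest} we have $sJ=J$. Suppose that $J$ is none of the $K_j$, so that $\psi(\overline J)$ is a single integer. Since $\delta=\Delta_3s$, we have $\delta\overline J=\Delta_3\overline J$. As $D(\Delta_3)^2=\sh(1)$, the map $D(\Delta_3)$ sends integers to non-integers. So $\delta\overline J$ lies in some $K_j$. Then $K_j$ is longer than $J$, a contradiction.
\end{proof}

After adding an integer to $\psi$, we may assume that $sK_0=K_0$, and that $\xi\in K_0$ if $n\geq5$. The maps $\sigma_1$, $z$ and $f\in C$ commute with $s$, and they shift the indices of the $K_j$ by $\kappa$, $l$ and $\lambda(f)$ respectively. Hence
\begin{equation}\label{eq:shift}
sK_i=K_{i'}\quad\Longrightarrow\quad sK_{i+j}=K_{i'+j}\quad\text{for all }j\in A.
\end{equation}

\begin{lemma}\label{lem:m}
We have $sK_1=K_{m-1}$ and $m\geq2$. Either $A=m\ZZ$, or $m=2$ and $A=\ZZ$.
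\end{lemma}

\begin{proof}
Set $h=1+\kappa+\kappa(n-1)(n-2)$. The braid $z_{n-1}\sigma_1$ shifts indices by $h$, and $zz_{n-2}$ shifts them by
\begin{equation}\label{eq:h}
l+\kappa(n-2)(n-3)=m+2h-2.
\end{equation}
Now $z_{n-1}\sigma_{n-1}=z_{n-1}\sigma_1s$ sends $K_0$ to $K_h$. By \eqref{eq:lantern} it sends $K_h$ to $K_{m+2h-2}$. So $sK_h=K_{m+h-2}$. Since $h-1\in A$, \eqref{eq:shift} gives $sK_1=K_{m-1}$.

As $s$ preserves order and $sK_0=K_0$, we get $m-1\geq1$. Let $j$ be the positive generator of $A$, so that $j$ divides $m$. Since $sK_j=K_j$ and $1\leq j$, we get $m-1\leq j$. So $j=m$, or else $m=2$ and $j=1$.
\end{proof}

Two more lemmas deal with $m=2$ and complete the proof of Theorem \ref{thm:structure}.

\begin{lemma}
If $n\geq5$ and $m=2$, then $A\neq\ZZ$.
\end{lemma}

\begin{proof}
Suppose that $A=\ZZ$. Set $\eta=\psi(\xi)$ and
\[ \Xi=\{x\in\RR\mid\psi(\sigma_{n-1}x)=\psi(x)+\kappa\}. \]
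By Lemma \ref{lem:fixed} we have $\xi\in\Xi$. By \eqref{eq:psi}, the set $\Xi$ is invariant under $B_{n-2}$, $z$ and $C$, all of which commute with $\sigma_{n-1}$. Applying $\sigma_1$, $z$ and $C$ shows that $\psi(\Xi)\supset\eta+\ZZ$. Applying $\delta_{n-2}^{\pm1}$ then shows that $\psi(\Xi)\supset\partial I+\ZZ$, where $I$ is the closed interval with endpoints $D(\delta_{n-2})^{\pm1}\eta$.

Since $\eta\notin\ZZ$, it is moved by $D(z_{n-2})=D(\delta_{n-2})^{n-2}$. The sequence $D(\delta_{n-2})^j\eta$ is therefore strictly monotone. So $\eta$ is interior to $I$, while $D(z_{n-2})\eta\notin I$.

The point $x=z_{n-1}\sigma_{n-1}\xi$ has $\psi(x)=\eta+h$. It therefore lies between two points of $\Xi$ whose images under $\psi$ are the endpoints of $I+h$. Hence $\psi(\sigma_{n-1}x)\in I+h+\kappa$, and so $\psi(z_{n-1}\sigma_{n-1}x)\in I+2h$. On the other hand, \eqref{eq:lantern} and \eqref{eq:h} give
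\[ \psi(z_{n-1}\sigma_{n-1}x)=\psi(zz_{n-2}\xi)=D(z_{n-2})\eta+2h. \]
This is a contradiction.
\end{proof}

\begin{lemma}
If $n=4$, then $m\neq2$.
\end{lemma}

\begin{proof}
Suppose that $m=2$. By Lemma \ref{lem:m} and \eqref{eq:shift}, the braid $s=a^{-1}$ preserves every $K_j$. The endpoints of the $K_j$ are thus fixed by $u_1$ and by $u_3=u_1s^q$.

Let $x$ be an endpoint of $K_0$, and set $j=\psi(x)$. Since $\delta^2u_3\delta^{-2}=u_1$, the point $\delta^2x$ is fixed by $u_1$. So $\psi(\delta^2x)\in\ZZ$. Also $\delta=\Delta_3s$ gives $\delta^2x=\Delta_3s\Delta_3x$. As $D(\Delta_3)^2=\sh(1)$, the point $\Delta_3x$ lies in $K_{j+1+3\kappa}$, and hence so does $s\Delta_3x$. Applying $\Delta_3$ again gives $\psi(\delta^2x)\in(j,j+2)+6\kappa$. Therefore $\psi(\delta^2x)=j+1+6\kappa$.

Using this for both endpoints, we see that $\delta^2K_0$ contains $K_{1+6\kappa}=z_3K_0$. But $\delta^2K_0$ is a component of $\supp u_3$, and $u_3$ fixes the endpoints of $K_{1+6\kappa}$. So the two intervals are equal, and $\Delta_3s\Delta_3x=\Delta_3^2x$. This says that $a$ fixes $\Delta_3x=\delta x$. The braid $b=\delta a\delta^{-1}$ also fixes $\delta x$. So $\rho$ is degenerate, a contradiction.
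\end{proof}

\subsection{Realising the types}

\begin{proposition}\label{prop:realise}
If $(k,m)$ is admissible, then $\rho_m(z)=\sh(1)$, and $\rho_{k,m}$ is non-degenerate of type $(k,m)$.
\end{proposition}

\begin{proof}
The set of points of $S^1$ fixed by $R_n$ is closed and $\Gamma$-invariant. It is not all of $S^1$, because $\sigma_1\sigma_3^{-1}$ conjugates $\gamma_2$ to $\gamma_1$. So it is empty, and $\rho_m$ and its twists are non-degenerate.

Since $\rho_m(\sigma_1)$ has fixed points, $\rho_m$ has type $(0,m')$ for some $m'$. We have $\rho_m(z)=\sh(j)$ with $j>0$. Theorem \ref{thm:structure} applied to $f=\sh(1)$ shows that $1/j\in\ZZ$, so $j=1$. Thus $1/m'=\tau_{z_{n-1}}$ is congruent modulo $\ZZ$ to the rotation number $\pm1/m$ of $\gamma_n^{-1}$. Both $1/m$ and $1/m'$ lie in $[0,1/2]$, so $m'=m$. Finally,
\begin{equation}\label{eq:twist}
\tau_\beta(\rho_{k,m})=\frac{\tau_\beta(\rho_m)+k\,e(\beta)}{d_k}.\qedhere
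\end{equation}
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:types} and \ref{thm:dichotomy}(1)]
Apply Lemma \ref{lem:degenerate} or Theorem \ref{thm:structure} to the dynamic realisation of $P$. In type $(k,m)$, the translation number of $z_{n-1}$ is
\begin{equation}\label{eq:v}
v(k,m)=\frac{n-2}{n}-\frac1{d_k}\left(\frac{n-2}{n}-\frac1m\right).
\end{equation}
The bracket is positive for admissible pairs, so the two cases of Theorem \ref{thm:types} are exclusive. They are realised, by way of \eqref{eq:cone}, by the action $\beta\mapsto\sh(e(\beta))$ and by the actions $\rho_{k,m}$. Theorem \ref{thm:dichotomy}(1) follows from the last claim of Theorem \ref{thm:structure} and from \eqref{eq:twist}.
\end{proof}

\begin{remark}\label{rem:three}
The group $B_3$ has presentation $\langle\delta,\Delta_3\mid\delta^3=\Delta_3^2\rangle$. A normalised action is therefore the same as a choice of square root of $\sh(1)$, and these square roots form a connected space. The standard action has $\tau_{\sigma_1^2}=0$, and the action by translations has $\tau_{\sigma_1^2}=1/3$. So every intermediate value occurs.
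\end{remark}

\section{Deforming the orbifold actions}\label{sec:deform}

Fix a finite $m$ with $(0,m)$ admissible, and keep the notation of Section \ref{sec:boundary}. The lattice $\Gamma$ is now cocompact. By Proposition \ref{prop:realise}, the braid
\[ \omega=z_{n-1}^mz^{-1} \]
acts trivially under $\rho_m$. We will perturb the generators on infinitely many disjoint arcs, in such a way that the braid relations survive and $\omega$ acts nontrivially.

\subsection{The crossing graph}

For $1\leq i\leq n-1$, let $\ell_i$ be the axis of $\gamma_i\gamma_{i+1}$. If $m=2$, it is the geodesic containing the side $q_iq_{i+1}$ of $\Pi$. If $m\geq3$, it is the common perpendicular of the two neighbouring sides, and it meets each of them in an interior point. In either case $\ell_i$ crosses $\ell_{i+1}$. It covers a simple closed geodesic of $O$, or an embedded arc if $m=2$, so it does not cross any of its $\Gamma$-translates.

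The group $\bar B$ acts on the geodesics of $\HH^2$ through their endpoints, and this action preserves crossing. Call the $\bar B$-translates of the $\ell_i$ \emph{chords}. Since $\Gamma$ is normal in $\bar B$, each chord is the axis of an element of $\Gamma$ and crosses none of its $\Gamma$-translates. The endpoints of chords are dense in $S^1$. The \emph{crossing graph} has a vertex for each chord and an edge for each crossing pair. We call a set of chords \emph{bounded} if it has finite diameter in this graph.

\begin{lemma}\label{lem:graph}
\leavevmode
\begin{enumerate}
\item The crossing graph is connected.
\item For any chord $\ell'$ and any $R>0$, the set of chords that pass within hyperbolic distance $R$ of $\ell'$ is bounded.
\item The endpoints of a bounded set of chords form a nowhere dense subset of $S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chords $\ell_1,\dots,\ell_{n-1}$ span a connected subgraph, and $\bar\sigma_i$ fixes $\ell_i$. This gives (1).

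Every geodesic is crossed by a chord. Otherwise the chords on its two sides would separate the graph, and there are chords on both sides because their endpoints are dense. Crossing is an open condition, and the geodesics that meet a given compact subset of $\HH^2$ form a compact set. So there is a finite set of chords such that each of these geodesics crosses one of them. Thus the chords meeting a compact set form a bounded set. The stabiliser of $\ell'$ in $\Gamma$ acts cocompactly on $\ell'$ and preserves graph distance to $\ell'$, so (2) follows.

For (3), recall that axes of elements of $\Gamma$ are dense among all geodesics. So there is an axis $\lambda$ that crosses $\gamma\lambda$ for some $\gamma\in\Gamma$. The orthogonal projections of chords to $\lambda$ have uniformly bounded length. If they did not, we could translate along $\lambda$ by elements of $\Gamma$ to obtain chords converging to $\lambda$, and these would eventually cross their $\gamma$-translates. Crossing chords have intersecting projections. A bounded set of chords therefore projects into a compact part of $\lambda$, and its endpoints avoid a neighbourhood of the endpoints of $\lambda$. The same holds for each $\Gamma$-translate of $\lambda$, and the endpoints of these translates are dense.
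\end{proof}

Set $\ell=\ell_{n-1}$, and call $\Omega\subset\bar B$ \emph{bounded} if the set of chords $\Omega\ell$ is bounded. If $\Omega$ is bounded, then so are $\Omega^{-1}$, $\Omega^{-1}\Omega$ and $h\Omega$ for $h\in\bar B$. So is the set of chords $\Omega\ell'$, for any chord $\ell'$.

\begin{proposition}\label{prop:wander}
If $\Omega\subset\bar B$ is bounded, there is a nonempty open arc $L\subset S^1$ such that $hL\cap L=\emptyset$ for all $h\in\Omega\setminus\{1\}$.
\end{proposition}

\begin{proof}
We first note that each $h\in\bar B\setminus\{1\}$ has a nowhere dense fixed set. Suppose that $h$ is the identity on an open arc $U$. If $\gamma\in\Gamma$ and $\gamma U\cap U\neq\emptyset$, then $h\gamma h^{-1}$ and $\gamma$ agree on an open set, so they are equal. Such elements $\gamma$ generate $\Gamma$, because the translates of $U$ cover the connected space $S^1$. So $h$ centralises $\Gamma$, and $h=1$.

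By Baire's theorem we can choose $\xi\in S^1$ such that:
\begin{enumerate}
\item[(a)] no nontrivial element of $\bar B$ fixes $\xi$;
\item[(b)] $\xi$ is not in the closure of the endpoints of any bounded set of chords;
\item[(c)] every geodesic ending at $\xi$ has a dense $\Gamma$-orbit in the space of geodesics.
\end{enumerate}
For (b) we use Lemma \ref{lem:graph}(3) and the balls about $\ell$. Condition (c) holds on a residual set because the geodesic flow of $O$ is topologically transitive, and the density of a forward orbit depends only on its endpoint.

Suppose that no arc about $\xi$ has the required property. Then there are $h_i\in\Omega\setminus\{1\}$ and $\xi_i\to\xi$ with $h_i\xi_i\to\xi$. By (a) we may assume that the $h_i$ are distinct.

We claim that for every open arc $U\ni\xi$ there is an open arc $V\ni\xi$ with $h_i^{\pm1}V\subset U$ for all large $i$. We may shrink $U$ so that its endpoints are endpoints of chords. By (b), some open arc $V\ni\xi$ misses all the sets $h_i^{\pm1}\partial U$. The arcs $h_iV$ and $h_i^{-1}V$ then miss $\partial U$. For large $i$ they contain $h_i\xi_i$ and $\xi_i$ respectively, so they lie in $U$. This proves the claim.

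Write $|\cdot|$ for the Lebesgue probability measure on $S^1$, and define measures by $\mu_i(E)=|h_iE|$. Pass to a subsequence so that $\mu_i$ converges weakly to $\mu$. For $U$ and $V$ as in the claim we have $\mu(\overline U)\geq|V|$ and $\mu(V)\leq|U|$. So $\xi$ lies in the support of $\mu$ and is not an atom. Let $\eta\neq\xi$ be another point of the support, and let $\lambda$ be the geodesic from $\eta$ to $\xi$. Consider the subgroup
\[ \Gamma_0=\{\gamma\in\Gamma\mid\text{the sequence }h_i\gamma h_i^{-1}\text{ takes finitely many values}\}. \]

We next show that $\gamma\in\Gamma_0$ whenever $\gamma\lambda$ crosses $\lambda$. If not, the elements $h_i\gamma h_i^{-1}\in\Gamma$ are distinct along a subsequence. Since $\Gamma$ is discrete, along this subsequence there are arcs $I_i$ with $|I_i|\to0$ and $|h_i\gamma h_i^{-1}(S^1\setminus I_i)|\to0$. The arcs $J_i=h_i^{-1}I_i$ satisfy
\[ \mu_i(J_i)\to0,\qquad\mu_i\bigl(\gamma(S^1\setminus J_i)\bigr)\to0. \]
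Choose disjoint open arcs about the four points $\xi$, $\eta$, $\gamma^{-1}\xi$ and $\gamma^{-1}\eta$. For large $i$, the set $S^1\setminus J_i$ meets the first two of these arcs, and $J_i$ meets the last two. This is impossible, because the two pairs are linked and $J_i$ is an arc.

Now let $\gamma\in\Gamma$ be arbitrary. By (c) there is $\gamma'\in\Gamma$ such that $\gamma'\lambda$ crosses both $\lambda$ and $\gamma\lambda$. Then $\gamma'$ and $\gamma^{-1}\gamma'$ lie in $\Gamma_0$, and so does $\gamma$. Thus $\Gamma_0=\Gamma$. Since $\Gamma$ is finitely generated, the $h_i$ induce only finitely many automorphisms of $\Gamma$. This contradicts the fact that they are distinct.
\end{proof}

\subsection{A cocycle with bounded supports}

The group $\bar B$ acts on functions $\phi:\bar B\to\ZZ$ by $(g\cdot\phi)(h)=\phi(g^{-1}h)$. The \emph{support} of $\phi$ is the set on which it is nonzero.

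\begin{proposition}\label{prop:cocycle}
There are functions $\phi_\beta:\bar B\to\ZZ$, for $\beta\in B_n$, such that:
\begin{enumerate}
\item $\phi_{\beta\beta'}=\phi_\beta+\bar\beta\cdot\phi_{\beta'}$;
\item $\phi_z=0$ and $\phi_{z_{n-1}^m}(1)=\pm1$;
\item each $\phi_\beta$ has bounded support.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q\subset\HH^2$ be the preimage of the cone points. The lift $\tilde\beta$ permutes $Q$. This permutation depends only on $\bar\beta$, since points of $Q$ are determined by their stabilisers in $\Gamma$. So $\bar B$ acts on $Q$. Because $O$ is compact, $\tilde\beta$ is a quasi-isometry, and together with $\bar\beta$ it defines a homeomorphism of the closed disc $\overline{\HH}=\HH^2\cup S^1$. An isotopy of $O$ relative to the cone points lifts to an isotopy whose tracks have bounded diameter. The lift therefore extends to an isotopy of $\overline{\HH}$ relative to $Q\cup S^1$.

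Choose a path $\nu$ in $\overline{\HH}\setminus Q$ from $o$ to an endpoint of $\ell$, such that the rest of $\nu$ lies in a bounded neighbourhood of $\ell$ in $\HH^2$. Form a loop by following $\tilde\beta\nu$, then an arc of $S^1$, and then $\nu$ backwards. Let $W_\beta(x)$ be the winding number of this loop about $x\in Q$. Up to an additive constant, the function $W_\beta:Q\to\ZZ$ does not depend on the arc or on the representative of $\beta$. The loop for $\beta\beta'$ is homologous, up to multiples of $S^1$, to the loop for $\beta$ plus the image under $\tilde\beta$ of the loop for $\beta'$. Hence $W_{\beta\beta'}(x)=W_\beta(x)+W_{\beta'}(\bar\beta^{-1}x)$ up to a constant. So
\[ \phi_\beta(h)=W_\beta(hq_n)-W_\beta(hq_{n-1}) \]
is well defined and satisfies (1).

The braid $z$ is isotopic to the identity relative to $*$ and the cone points, so $\phi_z=0$. The braid $z_{n-1}$ is the twist about a curve bounding a disc in $O$ that contains only $*$ and the $n$th cone point. It is therefore the point-push of $*$ once around this cone point \cite[Section 4.2]{FM}. So $z_{n-1}^m$ is the end of an isotopy from the identity, relative to the cone points, in which $*$ makes $m$ such turns. In the lifted isotopy, $o$ traces a closed loop that winds once about $q_n$ and not at all about the other points of $Q$. Thus, up to sign and an additive constant, $W_{z_{n-1}^m}$ is the indicator function of $q_n$. This gives (2).

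For (3), we first check that the geodesic segment $[hq_{n-1},hq_n]$ lies within a uniform distance of the chord $h\ell$. This chord is the axis of $(h\gamma_{n-1}h^{-1})(h\gamma_nh^{-1})$. The two factors are rotations through $2\pi/m$ about the ends of the segment, in the same sense. If $m=2$, the segment lies on the axis. Otherwise the segment, the axis and the perpendiculars from the two ends bound a quadrilateral with angles $\pi/m,\pi/m,\pi/2,\pi/2$. Let $2a$ be the length of the segment and $b$ the length of each perpendicular. The trirectangle formula \cite[Theorem 2.3.1]{Bu} gives
\[ \tanh a\,\tanh b=\cos(\pi/m). \]
The distances between points of $Q$ form a closed discrete set, so $a$ attains a minimum as $h$ varies. Hence $b$ attains a maximum. By convexity of the distance to the axis, the whole segment lies within this distance of $h\ell$.

Now if $\phi_\beta(h)\neq0$, then the segment meets $\nu\cup\tilde\beta\nu$. As $\tilde\beta$ is a quasi-isometry, the part of this set in $\HH^2$ lies in a bounded neighbourhood of $\ell\cup\bar\beta\ell$. So $h\ell$ passes within a distance of $\ell$ or $\bar\beta\ell$ that is bounded independently of $h$. Lemma \ref{lem:graph}(2) completes the proof.
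\end{proof}

\subsection{The deformation}

\begin{theorem}\label{thm:deform}
There is a continuous path $\rho^t$, $t\geq0$, of actions of $B_n$ on $\RR$ of type $(0,m)$, with $\rho^0=\rho_m$ and $\rho^t(z)=\sh(1)$. For some $\beta\in B_n$, the number $\tau_\beta(\rho^t)$ takes every value in $[0,1]$.
\end{theorem}

\begin{proof}
Let $\mathcal W$ be a finite set of positive words in the generators that contains both sides of each Artin relation, a word for $z$ and a word for $z_{n-1}^m$. Let $\Omega\subset\bar B$ consist of $1$, the supports of the $\phi_{\sigma_i}$, and the supports of the functions $\bar w\cdot\phi_{\sigma_i}$, where $w\sigma_i$ ranges over the prefixes of words in $\mathcal W$. This set is bounded. Applying Proposition \ref{prop:wander} to $\Omega^{-1}\Omega$, we obtain a small open arc $L$ such that the arcs $hL$, $h\in\Omega$, are pairwise disjoint.

Let $f^t$ be a flow on $S^1$ that is the identity outside $L$ and has no fixed points in $L$ for $t\neq0$. For $\phi$ supported in $\Omega$, consider the homeomorphism of $S^1$ that equals $hf^{t\phi(h)}h^{-1}$ on $hL$ for each $h\in\Omega$, and is the identity elsewhere. Let $F^t(\phi)$ be its lift to $\RR$ that has fixed points. It depends continuously on $t$, since for each $\varepsilon>0$ only finitely many of the arcs are longer than $\varepsilon$. Provided that all the functions involved are supported in $\Omega$, we have
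\begin{equation}\label{eq:F}
F^t(\phi)F^t(\phi')=F^t(\phi+\phi'),\qquad\rho_m(\beta)F^t(\phi)\rho_m(\beta)^{-1}=F^t(\bar\beta\cdot\phi).
\end{equation}

Define
\[ \rho^t(\sigma_i)=F^t(\phi_{\sigma_i})\,\rho_m(\sigma_i). \]
By \eqref{eq:F}, Proposition \ref{prop:cocycle}(1) and induction on length, every prefix $w$ of a word in $\mathcal W$ satisfies
\[ \rho^t(w)=F^t(\phi_w)\,\rho_m(w). \]
The right-hand side depends only on the braid represented by $w$. So the Artin relations hold, and $\rho^t$ is an action. The same formula gives $\rho^t(z)=\sh(1)$ and $\rho^t(\omega)=F^t(\phi_{z_{n-1}^m})$.

Since $\rho^t(\omega)$ has fixed points, $\tau_{z_{n-1}}(\rho^t)=1/m\neq(n-2)/n$. So $\rho^t$ is non-degenerate. By Theorem \ref{thm:structure}, the continuous function $t\mapsto\tau_{\sigma_1}(\rho^t)$ takes only countably many values, so it is identically zero. Hence $\rho^t$ has type $(0,m)$ for all $t$.

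For $t>0$, Proposition \ref{prop:cocycle}(2) shows that $\rho^t(\omega)$ moves every point of the preimage $\tilde L\subset\RR$ of $L$. By minimality of $\Gamma$ and compactness of $S^1$, finitely many sets $\rho_m(\beta_j)\tilde L$ cover $\RR$. Fix $t>0$ so small that the sets $\rho^t(\beta_j)\tilde L$ still cover $\RR$. The maps $\rho^t(\beta_j\omega\beta_j^{-1})$ then have no common fixed point. So the orbit of $0$ under the normal closure of $\omega$ is unbounded above, and some $\beta$ in this normal closure has $\rho^t(\beta)(0)>1$. Thus $\tau_\beta(\rho^t)\geq1$. On the other hand $\rho^0(\beta)$ is the identity. The result follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(2)]
The actions $\beta\mapsto\rho^t(\beta)+k\,e(\beta)$ are non-degenerate and have translation numbers $(\tau_\beta(\rho^t)+k\,e(\beta))/d_k$, so they have type $(k,m)$. For the braid $\beta$ of Theorem \ref{thm:deform}, these numbers cover an interval of length $1/|d_k|$. Actions with different translation numbers are not semiconjugate, and \eqref{eq:cone} supplies the orderings.
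\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
The list of values comes from Theorem \ref{thm:types}. By \eqref{eq:v}, the extreme values are $v(0,\infty)$ and $v(-1,\infty)$, and the numbers $v(k,\infty)$ are distinct.

If $v(k,\infty)=v(k',m)$ with $m<\infty$, then \eqref{eq:v} gives $d_k=m(n-1)(n-2)(k-k')$. This is impossible, as $d_k\equiv1\pmod{n-1}$. So the value $v(k,\infty)$ forces the type to be $(k,\infty)$, and it determines all translation numbers by Theorem \ref{thm:dichotomy}(1). No value $v(k,m)$ with $m<\infty$ does so, by Theorem \ref{thm:dichotomy}(2).

The value $(n-2)/n$ determines all translation numbers when $n\geq5$, by Theorem \ref{thm:types}. It does not when $n=4$, as one sees by composing $B_4\to B_3$ with the actions of Remark \ref{rem:three}.
\end{proof}

\section{Actions on the circle}\label{sec:circle}

Let $r\geq1$ be coprime to $n(n-1)$, and choose $k$ with $r\mid d_k$. Then $k$ is unique modulo $r$. The action $\rho_{k,\infty}$ descends to an action $\theta_r$ of $G_n$ on $\RR/r\ZZ$, which does not depend on the choice of $k$ and covers the standard action $\theta_1$.

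These actions are faithful. It suffices to check that $D_n$ is faithful. If $\beta$ is $i$-positive or $i$-negative, then its conjugate by $\delta^{n-1-i}$ is $(n-1)$-positive or $(n-1)$-negative, and so it moves $0$.

\begin{proof}[Proof of Theorem \ref{thm:circle}]
An odd divisor $r$ of $n-2$ is coprime to $n(n-1)$. Under $\theta_r$ we have $\rot(T_\alpha)=k(n-1)(n-2)/r=0$ in $\RR/\ZZ$, while $\rot(\sigma_1)=k/r$ has order exactly $r$. So these actions have the required properties, and they are pairwise inequivalent.

Conversely, suppose that $G_n$ acts faithfully on $\RR/\ZZ$ with $\rot(T_\alpha)=0$. By Lemma \ref{lem:lift}, this lifts to an action $\rho$ of $B_n$ on $\RR$ commuting with $f=\sh(1)$. We have $\rho(z)=f^j$ for some integer $j$. After twisting by $e$ if necessary, we may assume that $j\neq0$.

If $\rho$ is degenerate, then $\rot(T_\alpha)=(n-2)\rot(\delta)$ by \eqref{eq:R}. By faithfulness, $\delta$ acts on the circle with order $n$, so $\rot(\delta)$ has order $n$. This gives $\rot(T_\alpha)\neq0$, a contradiction.

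So $\rho$ has a type $(k,m)$. By Theorem \ref{thm:structure}, $r=d_k\tau_f=d_k/j$ is an integer. Reversing the orientation of the circle replaces $f$ by $f^{-1}$, so we may assume that $r>0$. Then
\[ \rot(T_\alpha)=\frac{\tau_{z_{n-1}}}{\tau_f}=\frac{k(n-1)(n-2)+1/m}{r}\pmod\ZZ. \]
Since this vanishes, $m=\infty$ and $r$ divides $k(n-1)(n-2)$. As $r$ divides $d_k$, it is coprime to $kn(n-1)$. Hence $r$ is odd and divides $n-2$. Finally, the semiconjugacy $\psi$ of Theorem \ref{thm:structure} satisfies $\psi(x+1)=\psi(x)+r$, so it descends to a semiconjugacy from the given action to $\theta_r$.
\end{proof}

\begin{remark}\label{rem:counter}
The first nonstandard example has $n=5$, $r=3$ and $k=1$. Under $\rho_{1,\infty}$ the braid $\Delta_5^2$ translates by $21$, and $\Delta_4^2$ sends $0$ to $12$. So $G_5$ acts on $\RR/3\ZZ$, and $T_\alpha$ has a fixed point, but $\rot(\sigma_1)=1/3$. The stabiliser of $0$ embeds in $B_4$ and is left orderable, so the lexicographic construction gives a circular ordering of $G_5$ with the same rotation numbers. The proof of \cite[Theorem 1.3]{BCG} identifies the central extension determined by a circular ordering with $B_n\to G_n$, so that $\Delta_n^2$ generates the kernel. This identification fails here: in every lift of $\theta_3$ to $\RR$, the braid $\Delta_5^2$ acts as a power of the deck translation whose exponent is $7$ modulo $20$. The results of \cite{BCG} on left orderings are not affected.
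\end{remark}

\end{document}
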